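# On arithmetic constraints in Constraint LTL: the border of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract**

Constraint LTL is PSPACE-complete over the ordered integers or reals, and it becomes undecidable once the successor relation is added. We classify the constraint systems in between. For every expansion of $\langle\mathbb N,<\rangle$ or $\langle\mathbb Z,<\rangle$ by finitely many Presburger relations, and for every expansion of $\langle\mathbb R,<\rangle$ by finitely many relations from an o-minimal expansion of the real field (for instance semialgebraic relations), satisfiability is either PSPACE-complete or $\Sigma^1_1$-hard. Over the integers one can decide which case holds. Over the reals the logic is decidable exactly when the constraint system is $\omega$-categorical. We also show that no such dichotomy exists when the values are tuples. Ordered Presburger-definable systems on tuples realise every recursively enumerable Turing degree, and their decidable cases have arbitrarily high complexity.

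## 1 Introduction

**Temporal logics over numbers.** Constraint LTL replaces the propositions of LTL by constraints on the values that variables take at nearby instants. It is PSPACE-complete over $\mathbb N$, $\mathbb Z$ and $\mathbb R$ with their orders [2,3], also with constants and congruences on the integers [4]. It is undecidable with the constraint $x=y+1$ [5].

Demri, Lazić and Nowak [1] asked whether the logic can be enriched by the freeze quantifier. They showed that equality alone then gives $\Sigma^1_1$-hardness, whereas flat uses of the quantifier can be eliminated. This leads back to a basic question about the freeze-free logic: which arithmetic constraints can be allowed? Earlier work gives sufficient conditions on either side of the border (see [8] and Section 6).

**The difficulty.** A classification has to cover relations of any arity, defined by arbitrary formulae. Moreover, the logic has only existential access to the domain. It cannot name a constant, or select one inequality from the definition of a relation. A simulation of counters must therefore be sound for all values of its parameters, including unintended ones.

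**Our contribution.** We settle the question for variables that range over ordered numbers. Either the constraint system is a chain of finite blocks and the logic is PSPACE-complete, or the logic is $\Sigma^1_1$-hard (Theorem 1). The first case is characterised by well-quasi-ordering and, over the reals, by $\omega$-categoricity (Theorem 2). The lower bound uses no constants or congruences beyond the given relations.

We then show that the dichotomy fails for systems on tuples whose coordinates are not separately accessible, even if a linear order is available (Theorem 3).

**Structure of the paper.** Section 2 contains the definitions and the main statements. Section 3 treats the decidable case and Section 4 the undecidable one. Section 5 deals with tuples. Section 6 discusses related work, and Section 7 lists open problems.

## 2 Constraint LTL over ordered number systems

### 2.1 Syntax and semantics

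Let $\mathcal D=\langle D,R_1,\dots,R_m\rangle$ be a relational structure. The formulae of CLTL($\mathcal D$) are

$$\phi::=R_i(\mathbf X^{n_1}x_1,\dots,\mathbf X^{n_r}x_r)\mid\neg\phi\mid\phi\wedge\phi\mid\mathbf X\phi\mid\phi\,\mathbf U\,\phi .$$

A model is an $\omega$-sequence of valuations in $D$, and $\mathbf X^nx$ denotes the value of $x$ after $n$ steps.

All our systems contain a linear order $<$, so equality is available. Equalities between extra variables simulate propositions. Extra variables also simulate positive occurrences of existential first-order formulae. An *existential formula* is always in the language of $\mathcal D$.

An *ordered number system* is a system $\mathcal D$ that contains the usual order and is of one of two kinds.

- *Discrete:* $D$ is $\mathbb N$ or $\mathbb Z$, and each $R_i$ is definable in $M=\langle\mathbb Z,+,<,1\rangle$.
- *Dense:* $D=\mathbb R$, and $M=\langle\mathbb R,+,\cdot,<,R_1,\dots,R_m\rangle$ is o-minimal.

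### 2.2 Main results

Let $\Lambda$ be $\mathbb N$ in the discrete case and $\mathbb R$ in the dense case. Suppose that $D$ is identified with $F\cup(\{1,\dots,k\}\times\Lambda)$, where $F$ is finite. The element $(i,t)$ has *tag* $i$ and *index* $t$. An element of $F$ is its own tag and has no index.

We call $\mathcal D$ a *block system* if, for some such identification, membership of a tuple in each $R_i$ depends only on the tags of its entries and the order type of their indices.

**Theorem 1.** *Let $\mathcal D$ be an ordered number system.*

**(I)** *If $\mathcal D$ is a block system, satisfiability for CLTL($\mathcal D$) is PSPACE-complete.*

**(II)** *Otherwise it is $\Sigma^1_1$-hard, even with one variable. In this case control-state reachability is undecidable for automata with quantifier-free guards over $\mathcal D$.*

For Presburger relations, and for semialgebraic relations with algebraic coefficients, the problem is in $\Sigma^1_1$. Indeed, a model can be coded by a function $\mathbb N\to\mathbb N$, and satisfaction is arithmetical in the code. By the reductions in [1, Sections 2.3 and 3.2], the dichotomy also holds for model checking and for the flat fragment with the freeze quantifier.

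Say that $\mathcal D$ is *lwqo* if, for every finite set of labels, its finite labelled substructures are well-quasi-ordered by label-preserving embeddings.

**Theorem 2.** *Let $\mathcal D$ be an ordered number system.*

**(I)** *$\mathcal D$ is a block system iff it is lwqo.*

**(II)** *In the dense case, $\mathcal D$ is a block system iff it is $\omega$-categorical.*

**(III)** *In the discrete case, one can decide from Presburger definitions of the relations whether $\mathcal D$ is a block system.*

The dichotomy also holds for countable systems elementarily equivalent to a dense one (Section 4.7). This covers linear constraints over $\mathbb Q$.

### 2.3 Examples

Consider $\langle\mathbb Z,\ <,\ \lfloor x/3\rfloor=\lfloor y/3\rfloor,\ x+y<c\rangle$. Join two classes of the equivalence if $x+y<c$ is not constant on their product. If $c\not\equiv1\pmod 3$, this is a matching and we have a block system. If $c\equiv1\pmod3$, it contains arbitrarily long induced paths. The system is then not lwqo, and the logic is $\Sigma^1_1$-complete.

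Now consider $\langle\mathbb R,\ <,\ xy<1,\ x+y<c\rangle$. It is $\omega$-categorical iff the maps $1/x$ and $c-x$ generate a finite group. So its logic is decidable iff $c=2\cos(\pi r)$ for some rational $0<r<1$.

## 3 Decidability results

*Proof of Theorem 1(I).* Represent a variable by propositions for its tag and a variable for its index. Each atom becomes a Boolean combination, of fixed size, of propositions and comparisons. This is a logarithmic-space reduction to CLTL($\Lambda,<,=$), which is in PSPACE [2]. Hardness is inherited from LTL. □

**Lemma 1.** *If every finite substructure of $\mathcal D$ embeds into a fixed block system, then $\mathcal D$ is lwqo.*

*Proof.* A finite labelled subset of a block system is described by its labelled part in $F$ and by a word over a finite alphabet, with one letter for each index in use. If two subsets agree on $F$ and the first word is a subsequence of the second, then the first subset embeds into the second. Apply Higman's lemma. □

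## 4 Undecidability results

We define counters, and then show that a system without a counter is a block system. Sections 4.2–4.4 treat both kinds of system together. They show that, if there is no counter, all interaction between the arguments of a relation follows fixed curves in the plane.

### 4.1 Counters

Let $\iota(\bar z,\bar s)$, $\delta(\bar z,\bar s,\bar s')$ and $\omega(\bar z,\bar s)$ be existential formulae. For $n\ge1$, let $L_n$ be the set of tuples $\bar z$ for which there are $\bar s_0,\dots,\bar s_n$ satisfying

$$\iota(\bar z,\bar s_0)\wedge\bigwedge_{i<n}\delta(\bar z,\bar s_i,\bar s_{i+1})\wedge\omega(\bar z,\bar s_n).$$

The three formulae form a *counter* if the sets $L_n$ are nonempty and pairwise disjoint.

**Lemma 2.** *If $\mathcal D$ has a counter, then the conclusions of Theorem 1(II) hold, and $\mathcal D$ is neither $\omega$-categorical nor lwqo.*

*Proof.* Represent the number $v$ by any tuple in $L_{v+1}$. To check that two tuples represent consecutive numbers, keep them fixed and guess their witnessing sequences in lockstep, one being a step longer. To test for zero or nonzero, guess a witnessing sequence with $n=1$ or with $n>1$. A completed check is correct by disjointness, and every legal move can be carried out by nonemptiness.

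This simulates nondeterministic two-counter machines, so reachability is undecidable. Requiring that each check ends and that the first instruction recurs gives a reduction from the recurrence problem, which is $\Sigma^1_1$-hard [13]. One variable suffices by [1, Proposition 4].

The sets $L_n$ give infinitely many types of the same arity, so $\mathcal D$ is not $\omega$-categorical.

Finally, choose $\bar z_n\in L_n$ and a finite substructure $H_n$ containing all its witnesses. Label the entries of $\bar z_n$ by their positions. An embedding of $H_n$ into $H_{n'}$ would put $\bar z_{n'}$ in $L_n$. So the $H_n$ form an antichain. □

We shall build counters from walks. Let $\bowtie$ be a quantifier-free reflexive and symmetric relation on certain tuples, called *positions*, and let $\sigma(P,P';\bar z)$ be existential.

- The tuple $\bar z$ is *safe* if $P_1\bowtie P_2$, $\sigma(P_1,P_1';\bar z)$ and $\sigma(P_2,P_2';\bar z)$ imply $P_1'\bowtie P_2'$.
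- An *$n$-walk* for $\bar z$ is a $\sigma$-chain $P_0,\dots,P_n$ with $P_i\not\bowtie P_n$ for all $i<n$.

**Lemma 3.** *Suppose that an existential formula $\gamma(\bar z_1,\dots,\bar z_K)$ implies that some $\bar z_j$ is safe. Suppose also that, for every $n$, it has a solution in which each $\bar z_j$ has an $n$-walk. Then $\mathcal D$ has a counter.*

*Proof.* Let $L_n$ consist of the solutions of $\gamma$, each together with the first and last positions of an $n$-walk for every $\bar z_j$. These sets are nonempty and have the required form. For a safe $\bar z_j$, consider walks $(P_i)$ and $(P'_i)$ with the same ends and lengths $n<n'$. By induction $P_i\bowtie P'_i$ for $i\le n$. Hence $P'_n\bowtie P_n=P'_{n'}$, a contradiction. □

### 4.2 Visible properties

**The setting.** Let $M^*$ be a sufficiently saturated and homogeneous elementary extension of $M$, and let $D^*$ be the corresponding extension of $D$.

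- In the dense case, put $G=M^*$ and let $\pi$ be the identity.
- In the discrete case, let $\pi:M^*\to G=M^*/\mathbb Z$ be the quotient map. Here $G$ is an ordered $\mathbb Q$-vector space.

In both cases $G$ is o-minimal. Parameters from $M^*$ are used in $G$ through $\pi$. An element of $M^*$ is *divisible* if it is divisible by every positive integer. Divisible elements have dense image in $G$.

We use the following standard consequences of cell decomposition and of quantifier elimination for Presburger arithmetic [14,15]. Parameter sets are always small.

**(F1)** We have $x\in\mathrm{dcl}(A)$ iff $\pi x$ is definable in $G$ over $\pi A$. Definable closure equals algebraic closure and satisfies exchange, so independence and dimension make sense. Every $A$-definable equivalence relation has an $A$-definable set of representatives.

**(F2)** If $\bar e$ is independent over $A$, then $\bar e+\bar\delta$ has the same type over $A$ as $\bar e$, for all divisible $\bar\delta$ with $\pi\bar\delta$ sufficiently small.

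**(F3)** If $b\in G$ has the same type over $A$ in $G$ as $\pi a$, then the images of the conjugates of $a$ over $A$ come arbitrarily close to $b$.

**Boxes.** An *interval* is a pair $l<u$ in $D^*$, identified with the open interval it bounds. A *box* is a product of intervals. It is *around* a point $q$ with coordinates in $G$ if $\pi l_i<q_i<\pi u_i$ for all $i$. A box is *generic* if its endpoints are independent over everything chosen before it.

For planar boxes, write $P\nearrow Q$ if $P$ lies strictly to the left of $Q$ and strictly below it. Write $P\searrow Q$ if $P$ lies strictly to the left of $Q$ and strictly above it. Statements about increasing functions have *mirror versions*, obtained by reversing the second axis.

Intervals $(l_1,u_1)$ and $(l_2,u_2)$ *overlap* if $l_1<u_2$ and $l_2<u_1$. A set $\chi$ of planar boxes is *rising* if it contains no pair $P\searrow Q$. Let $\hat\chi((l,u),(l',u'))$ say that some box in $\chi$ lies to the left of $l$ and above $l'$, and some box in $\chi$ lies to the right of $u$ and below $u'$.

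**Lemma 4.**

**(I)** *If $\chi$ is rising, then $\hat\chi$ takes overlapping intervals to overlapping intervals.*

**(II)** *Let $f$ be continuous and increasing near $a$. Suppose that, for each point of its graph, $\chi$ contains all sufficiently small boxes around that point. Then for every interval $I'$ around $f(a)$, all sufficiently small intervals $I$ around $a$ satisfy $\hat\chi(I,I')$.*

*Proof.* (I) If $l_1<u_2$ and $u_2'\le l_1'$, then the first witness for $(l_1,u_1)$ and the second witness for $(l_2,u_2)$ are in position $\searrow$. (II) Take small boxes around two points of the graph, one on each side of $a$. □

Applying (II) backwards along a finite orbit encloses the orbit in a chain of arbitrarily small intervals.

**Visibility.** A property is *visible* if it is a countable conjunction of existential formulae. By saturation, visible properties are closed under finite disjunction and existential quantification.

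The existence of an infinite sequence whose members have a visible property, and are pairwise in a prescribed order position, is also visible. Such a sequence can be taken *long*, meaning of length $(2^{\aleph_0})^+$. In a long sequence of tuples, infinitely many have the same type over any given finite set.

A point $(a,b)\in G^2$ is a *link* over $\bar c$ if $a,b\notin\mathrm{dcl}(\bar c)$ and $b\in\mathrm{dcl}(\bar c,a)$. The realisations of its type over $\bar c$ in $G$ form the graph of a continuous, strictly monotone, $\bar c$-definable function, restricted to an open convex set. So a link is either increasing or decreasing.

Let $\Phi(I,J;\bar c)$ be a visible property of boxes $I\times J$ that is preserved by enlarging the box.

- A *$\Phi$-link* over $\bar c$ is a link over $\bar c$ such that every box around it satisfies $\Phi(\cdot\,;\bar c)$.
- $\Phi$ is *thin* if, for every $\bar c$, every $\Phi$-box is around a $\Phi$-link over $\bar c$.

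By (F3), being a $\Phi$-link depends only on the type in $G$ over $\bar c$. A $\Phi$-link can therefore be moved slightly so that it remains a link over further parameters. In particular, a finite disjunction of thin properties is thin.

For thin $\Phi$, let $\Phi^+$ say that a box contains an infinite $\nearrow$-sequence of $\Phi$-boxes. This property is visible. It holds iff the box is around an increasing $\Phi$-link, since a long sequence yields two links of the same type. Let $\Phi^-$ be the mirror property.

### 4.3 Thin properties are rigid

An *antichain* is a $\searrow$-sequence of $\Phi^+$-boxes. No antichain is infinite, since two increasing links of the same type are never in position $\searrow$. By compactness, the size of antichains is bounded uniformly in $\bar c$.

Call $\Phi$ *$w$-crowded* at $\bar c$ if there is an infinite $\nearrow$-sequence of boxes, each containing an antichain of size $w$.

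**Lemma 5.** *If $\mathcal D$ has no counter, then no thin property is 2-crowded at any $\bar c$. The mirror statement also holds.*

*Proof.* Otherwise, let $w\ge2$ be maximal such that $\Phi$ is $w$-crowded at some $\bar c$. By compactness, there are $K$ and an existential formula $\beta$ implied by $\Phi^+$ with the following property. Whatever the parameter, among any boxes $Z_1\nearrow\dots\nearrow Z_K$, one contains no $\searrow$-sequence of $w+1$ $\beta$-boxes.

*Safety.* Given $\bar c$ and a box $Z$, let $\chi_i$ be the set of $i$th members of $\searrow$-sequences of $w$ $\beta$-boxes in $Z$. It is existentially definable. Suppose that $Z$ contains no such sequence of size $w+1$. Then $\chi_i$ is rising, because two members in position $\searrow$ could be spliced into a longer sequence.

Let $\sigma$ be $\hat\chi_1$ followed by the corresponding relation for the transpose of $\chi_2$, and let $\bowtie$ be overlap. By Lemma 4(I), some $(\bar c,Z_j)$ is safe whenever $Z_1\nearrow\dots\nearrow Z_K$.

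*Walks.* Take $\bar c$ at which $\Phi$ is $w$-crowded. From a long sequence, extract increasing $\Phi$-links $(x_i^\alpha,y_i^\alpha)$, for $1\le i\le w$ and $\alpha\in\mathbb N$, such that:

- for fixed $\alpha$, they are in position $\searrow$;
- group $\alpha$ lies to the left of and below group $\alpha+1$;
- the type of the $i$th link does not depend on $\alpha$.

The groups interleave, so all the $x_i^\alpha$ realise one type $X$, and all the $y_i^\alpha$ realise one type $Y$. The $i$th links lie on an increasing bijection $f_i:X\to Y$ whose graph consists of $\Phi$-links.

We have $f_i(x_i^\alpha)>f_{i+1}(x_{i+1}^\alpha)>f_{i+1}(x_i^\alpha)$. Hence $f_1>\dots>f_w$ throughout $X$. So if $Z$ is around all of $(x,f_1(x)),\dots,(x,f_w(x))$, then all small boxes around $(x,f_i(x))$ belong to $\chi_i$.

The map $h=f_2^{-1}f_1$ satisfies $h(x)>x$ and $h(x_1^\alpha)<x_2^{\alpha+1}<x_1^{\alpha+2}$. By Lemma 4(II), a box spanning $2n+3$ consecutive groups has an $n$-walk that follows $h$. There are $K$ such boxes in position $\nearrow$. These facts are first-order and transfer to $\mathcal D$, so Lemma 3 gives a counter. □

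We use Lemma 5 in the following form. Let $f$ and $g$ be continuous increasing functions, and suppose that every box around a point of either graph satisfies $\Phi^+$. Then there is no strictly monotone sequence $(x_n)$ such that $f(x_n)\ne g(x_n)$ and the segments between these two values are pairwise disjoint. Indeed, every box around both $(x_n,f(x_n))$ and $(x_n,g(x_n))$ contains an antichain of size 2.

**Lemma 6.** *Suppose that $\mathcal D$ has no counter and $\Phi$ is thin. Then every $\Phi$-link over any $\bar c$ is a link over $\emptyset$. Hence $\exists\bar c\,\Phi$ is thin.*

*Proof.* Let $(a,b)$ be a $\Phi$-link over $\bar c$, say increasing. Let $\bar e$ be a maximal independent subtuple of $\bar c$. Write $b=f(\pi\bar e,a)$ with $f$ definable over $\emptyset$. Near $(\pi\bar e,a)$, the function $f$ is continuous, and it is constant or strictly monotone in each variable.

Suppose that $f$ is constant there in all of $\bar e$. A definable function is constant on an open set for only finitely many values, so $b\in\mathrm{dcl}(a)$, as required.

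Otherwise $f$ is strictly monotone in some $e_j$. Apply (F2) to $\bar e$ together with a lift of $a$. We obtain an interval around $a$ with the following property. Every sufficiently small divisible change of $e_j$ gives conjugates $\bar e'$ and $\bar c'$ such that, over this interval, $\Phi$-links over $\bar c'$ are dense in the graph of $f(\pi\bar e',\cdot)$.

Choose $x_0<x_1<\cdots$ in the interval. By saturation, choose a nonzero change so small that the segments between $f(\pi\bar e,x_n)$ and $f(\pi\bar e',x_n)$ are pairwise disjoint. This contradicts Lemma 5 for $\Phi(\cdot\,;\bar c)\vee\Phi(\cdot\,;\bar c')$. □

Call a sequence of boxes *aligned* if, in each coordinate, its sides are strictly separated and form a monotone sequence.

Let $\Psi$ be thin and without parameters. Let $\Psi^{(k)}(I,J)$ say that, for some $1\le k'\le k$, there is an infinite aligned sequence of boxes $H_0^\alpha\times\dots\times H_{k'}^\alpha$ such that $H_0^\alpha\subseteq I$, $H_{k'}^\alpha\subseteq J$, and $\Psi(H_{l-1}^\alpha,H_l^\alpha)$ holds for all $l$ and $\alpha$.

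**Lemma 7.** *Every composition of at most $k$ $\Psi$-links is a $\Psi^{(k)}$-link, and $\Psi^{(k)}$ is thin.*

*Proof.* Let $(a_0,a_1),\dots,(a_{k'-1},a_{k'})$ be $\Psi$-links. The type of $(a_0,\dots,a_{k'})$ is a curve with strictly monotone coordinates. Small boxes along it form the required aligned sequences.

Conversely, take a long witnessing sequence. Extract an $\omega$-subsequence in which $H^\alpha_{l-1}\times H^\alpha_l$ is around a $\Psi$-link whose type $p_l$ does not depend on $\alpha$. Start from the link of type $p_1$ at some $\alpha>k$.

Suppose that $a_l$ lies in the convex hull of $H_l^{\alpha-l}$ and $H_l^{\alpha+l}$. Then it lies between the first coordinates of the links of type $p_{l+1}$ at $\alpha-l-1$ and $\alpha+l+1$. So it begins a link $(a_l,a_{l+1})$ of that type, with $a_{l+1}$ in the next hull. Thus $I\times J$ is around a composition of $\Psi$-links. □

### 4.4 Couplings

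A *section* $S$ is obtained from some $R_i$ by fixing some of its arguments to values $\bar c$. Let $W$ be the set of remaining argument positions, and let $B=\prod_{i\in W}B_i$ be a box.

A partition of $W$ into nonempty sets $U$ and $V$ gives a matrix of truth values $S(X,Y)$, with rows indexed by $X\in B_U$ and columns by $Y\in B_V$.

- $S$ *couples* $U$ and $V$ on $B$ if this matrix has infinitely many distinct rows, or equivalently columns. This is a visible property.
- $B$ is *connected* if $S$ couples every partition on $B$.
- A coupling is *minimal* if it disappears whenever further arguments are fixed inside $B$.

Every coupling can be made minimal by fixing arguments. By (F1), we treat rows and columns as tuples.

**Lemma 8.** *Let $S$ couple $U$ and $V$ minimally on $B$.*

**(I)** *If $S$ couples $U$ and $V$ on $B'\subseteq B$, then this coupling is minimal and $B'$ is connected.*

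**(II)** *$B$ is around a point $q$ such that $S$ couples $U$ and $V$ on every box around $q$, and $(q_i,q_j)$ is a link over $\bar c$ for all $i\ne j$.*

*Proof.* (I) Minimality is clear. Suppose that another partition has only finitely many rows and columns on $B'$. Then $S$ is, on $B'$, a finite Boolean combination of these rows and columns. Each of them is a proper section of $S$, so none couples $U$ and $V$. Finite Boolean combinations preserve finiteness of the number of rows, which is a contradiction.

(II) There are infinitely many rows, so some representative of a row has a coordinate $u$ that is not definable from $\bar c$ and the endpoints of $B$. Add to these parameters a suitable set of its other coordinates. We obtain a finite set $A$ with $u\notin\mathrm{dcl}(A)$, an $A$-definable set $H\ni u$, and an $A$-definable map $g:H\to B_U$. The tuples $g(t)$ have distinct rows, and $t$ is one of the coordinates of $g(t)$.

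Let $u'>u$ be a perturbation of $u$ as in (F2), and let $Y\in B_V$ separate $g(u)$ from $g(u')$. There is $t\in H\cap[u,u']$ such that

$$S(g(t+\delta),Y)\ne S(g(t),Y)\quad\text{for divisible }\delta\text{ with arbitrarily small }\pi\delta\neq0.\tag{1}$$

In the dense case, take a point where the truth value changes. In the discrete case, let $m$ be a common modulus for $H$ and for this truth value. Choose two consecutive members of the class of $u$ modulo $m$ at which the value differs. One of them satisfies (1).

No element of $\mathrm{dcl}(A)$ lies in $[u,u']$, so $t\notin\mathrm{dcl}(A)$. Put $X=g(t)$ and $q=\pi(X,Y)$.

We run the next argument twice: first with $B'=B$, and then with $B'$ a small generic box around $q$. Let $A'$ consist of $\bar c$ and the endpoints of $B'$. In both cases $t\notin\mathrm{dcl}(A\cup A')$.

By (1) and (F2), the row of $X$ on $B'$ is not in $\mathrm{dcl}(A')$. For the same reason, $t$ is definable from $A\cup A'$ and the column of $Y$ on $B'$. So this column is not in $\mathrm{dcl}(A')$ either. In particular, $S$ couples $U$ and $V$ on $B'$.

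By minimality, fixing one coordinate $x_i$ leaves finitely many rows. So the row of $X$ is in $\mathrm{dcl}(A',x_i)$. By exchange, the coordinates of $X$ lie outside $\mathrm{dcl}(A')$ and are interdefinable over $A'$. The same holds for $Y$. For $B'=B$, this shows that $B$ is around $q$, which justifies the second run.

In particular, $X=g'(t)$ for some $A'$-definable $g'$. By (F2), $g$ and $g'$ agree at small divisible perturbations of $t$. If $t\notin\mathrm{dcl}(A',Y)$, then (F2) contradicts (1). Hence $(X,Y)$ has dimension 1 over $A'$. For generic $B'$, it follows that $(X,Y)$ has dimension 1 over $\bar c$. □

**Proposition 1.** *Suppose that $\mathcal D$ has no counter. Then there is a symmetric thin property $\Psi$ without parameters such that:*

- *all links on the diagonal are $\Psi$-links;*
- *for every minimal coupling on a box $B$, we have $\Psi(B_i,B_j)$ for all $i\ne j$.*

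*In particular, if any section couples $U$ and $V$ on $B$, then $\Psi(B_i,B_j)$ for some $i\in U$ and $j\in V$.*

*Proof.* By induction on $s$, we build $\Psi_s$ that works for sections with at most $s$ arguments. Let $\Psi_1(I,J)$ say that $I\cap J$ is infinite.

Fix a relation, a set $W$ of $s$ of its positions, and $i\ne j$ in $W$. Let $\Phi(I,J;\bar c)$ say that one of the following holds:

- $\Psi_{s-1}^{(s)}(I,J)$;
- there is an infinite aligned sequence of boxes $B^\alpha$, connected for the section at $\bar c$, with $B_i^\alpha\subseteq I$ and $B_j^\alpha\subseteq J$.

Consider a minimal coupling of this section, and the point $q$ given by Lemma 8(II). All boxes around $q$, or around its conjugates over $\bar c$, are connected. These conjugates lie on a curve with strictly monotone coordinates. So $(q_i,q_j)$ is a $\Phi$-link.

We claim that $\Phi$ is thin. The first disjunct is thin by Lemma 7, so consider the second. If some $B^\alpha$ carries a minimal coupling, we have just found a $\Phi$-link in $I\times J$.

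Otherwise, on each $B^\alpha$, every partition is coupled by a proper section. By induction, the graph on $W$ whose edges are the pairs $\{u,v\}$ with $\Psi_{s-1}(B^\alpha_u,B^\alpha_v)$ is connected. Infinitely many $\alpha$ share a path from $i$ to $j$. Hence the first disjunct holds, which proves the claim.

Let $\Psi_s$ be the disjunction of $\Psi_{s-1}$ and the finitely many properties $\exists\bar c\,\Phi$. It is thin by Lemma 6. □

### 4.5 The integers

**Proposition 2.** *A discrete system without a counter is a block system.*

Take $\Psi$ from Proposition 1. A link over $\emptyset$ has the form $(a,\lambda a)$ with $\lambda$ rational, and its type is a whole ray. By Lemma 5, each quadrant contains at most one ray of $\Psi$-links. So, apart from the diagonal, there is at most one pair of mutually inverse rays, which joins negative to positive values. Call $\mathcal D$ *linked* if this pair exists.

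Define a *magnitude* by $\ell(x)=\lambda_+x$ for $x\ge0$ and $\ell(x)=\lambda_-|x|$ for $x<0$. The positive integers $\lambda_\pm$ are chosen so that $\Psi$-links join points of equal magnitude.

In the unlinked case, take $\lambda_\pm=1$. We then also use the magnitudes $\ell_+(x)=\max(x,0)$ and $\ell_-(x)=\max(-x,0)$. Over $\mathbb N$ there is only $\ell=\ell_+$.

Choose $p,q>0$ with $\lambda_+p=\lambda_-q=m$, both divisible by all moduli in quantifier-free definitions of the relations. Let $\tau$ add $p$ to positive numbers and subtract $q$ from negative ones.

**Lemma 9.** *There is $C$ such that the following holds for each of these magnitudes, each relation $R$ and each $h\ge0$. If the entries of $X$ have magnitude at most $h$ and those of $Y$ have magnitude at least $h+C$, then $R(X,Y)=R(X,\tau Y)$.*

*Proof.* By compactness, it suffices to treat an infinite gap in $M^*$. Split $Y$ into clusters of entries whose magnitudes are at finite distance. In the unlinked case, split by sign as well. We shift one cluster at a time.

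Write the cluster as $\tau^tY_0$, with $Y_0$ standard and $t$ infinite. Fix the standard entries of the tuple, and let $Z$ consist of the other entries outside the cluster. As a function of $t$, the truth value changes only finitely often, by the choice of $p$ and $q$. Suppose that it changes from $t$ to $t+1$. Then $Z$ is not empty, since $t\notin\mathrm{dcl}(\emptyset)$.

Take a small generic box around $\pi(Z,\tau^tY_0)$. The element $t$ is definable from the endpoints and the row of $Z$, but not from the endpoints alone. So there are infinitely many rows. By Proposition 1, there is a $\Psi$-link near a pair formed by an entry of $Z$ and an entry of the cluster. For a small enough box, this contradicts the definition of clusters. □

**Cuts.** Fix one of the magnitudes. Let $A_h$ and $O_h$ be the sets of points of magnitude at most $h$ and at least $h$, respectively.

A *cut* is a convex set $\kappa$ with $A_0\subseteq\kappa\subseteq A_h$ for some $h$. It is *high* if it contains $A_{h_1}$, for a sufficiently large constant $h_1$. It is *free* if $R(X,Y)=R(X,\tau Y)$ for all $R$, all $X$ inside $\kappa$ and all $Y$ outside $\kappa$. Let $\tau\kappa$ be the cut whose complement is the image under $\tau$ of the complement of $\kappa$.

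*If $\kappa$ is high and free, then so is $\tau\kappa$.* Let $X$ be inside and $Y$ outside $\tau\kappa$. Below $h_1$ there is a range of $C+m$ magnitudes that contains no entry. Apply $\tau^{-1}$ to all entries above this range. The result $(X',Y')$ is split by $\kappa$, and Lemma 9 gives

$$R(X,Y)=R(X',Y')=R(X',\tau Y')=R(X,\tau Y).$$

*Consequently, a high free cut for $\ell$ makes $\mathcal D$ a block system.* Put $F=\kappa$. For $x\in\tau\kappa\setminus\kappa$, give $\tau^jx$ the tag $x$ and the index $j$. Freeness allows any gap between indices to be widened. So two tuples with the same tags and order type can be carried to a common tuple without changing any truth value.

In the unlinked case, high free cuts for $\ell_+$ and $\ell_-$ intersect in a high free cut for $\ell$. It therefore remains to build a counter when $\ell$ (in the linked case) or one of $\ell_\pm$ (in the unlinked case) has no high free cut.

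**Ranks.** For sets $A$ and $O$, let $\mathrm{rk}(A,O)$ be the total number of distinct rows and distinct columns of the matrices $R(X,Y)$, with $X$ in $A$ and $Y$ in $O$. The total is over all relations and all partitions. Rank is monotone in both sets. When they are finite unions of intervals, "$\mathrm{rk}(A,O)>\rho$" is existential in their endpoints.

By Lemma 9, the columns for $(A_h,O_{h+C})$ can be shifted arbitrarily far up. They can also be compressed into a range of magnitudes whose length does not depend on $h$. Hence $\mathrm{rk}(A_h,O_{h+C})$ is nondecreasing and bounded. Let $\rho$ be its maximum, attained at $h_0$. We take $h_1\ge h_0+C$.

*A high cut $\kappa$ with $\mathrm{rk}(\kappa,D\setminus\kappa)\le\rho$ is free.* The submatrices with rows in $A_{h_0}$ and columns far up already have rank $\rho$. So every $X$ in $\kappa$ has the same row as some $X'$ in $A_{h_0}$. Then

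$$R(X,Y)=R(X',Y)=R(X',\tau Y)=R(X,\tau Y).$$

**Lemma 10.** *Suppose that an existential formula $\nu(x,y)$ holds of $(x,x+1)$ for all large $x$, and implies $0<y-x\le C'$ for some constant $C'$. Then $\mathcal D$ has a counter.*

*Proof.* Outside a finite zone, $\nu$ is periodic on each side of zero. So it is described there by a finite graph on residues, with edges weighted by $y-x$. Let $\mu>0$ be the maximal mean weight of a cycle. A $\nu$-chain of $n$ steps spans at most $n\mu+e$, for a constant $e$.

Choose a multiple $k$ of the length of an optimal cycle with $k\mu>e$. Let $L_n$ consist of the pairs $(x,y)$ that are joined both by a $\nu$-chain of $kn$ steps and by a strictly increasing chain of $k\mu n$ steps. The optimal cycle shows that $L_n\neq\emptyset$. Its members satisfy $k\mu n\le y-x\le k\mu n+e$, so these sets are disjoint. □

*End of the proof of Proposition 2.* We construct $\nu$.

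*Linked case.* By compactness, $\Psi^-$ implies an existential formula $\beta$ such that:

- every $\beta$-box $I\times J$ with $I<J$ contains a point $(z,x)$ with $z<0<x$ and $\ell(z)=\ell(x)$;
- every box that contains such a point, with a sufficiently large constant margin, is a $\beta$-box.

Let $\nu(x,y)$ say that $x<y$, and that there are $z_0>\dots>z_L$ and $\beta$-boxes $I\times J$ and $I'\times J'$ such that:

- $I<J$, $I<z_0$ and $J<x$;
- $I'<J'$, $z_L<I'$ and $y<J'$;
- $\mathrm{rk}\big([z_i,x],\ (-\infty,z_{i+1}]\cup[y,\infty)\big)>\rho$ for all $i<L$.

For a suitable constant $L$, this holds of $(x,x+1)$ for all large $x$. Take the $z_i$ to be consecutive integers, and use that no high cut is free.

Conversely, $\nu(x,y)$ implies that $x>0$ and that $z_L$ is negative with $\ell(z_L)>\ell(y)$. It also implies that $z_0$ is either nonnegative or has magnitude less than $\ell(x)$. Suppose that $\ell(y)-\ell(x)>(L+2)C$. Then some range $(h,h+C)$ between $\ell(x)$ and $\ell(y)$ contains no $\ell(z_i)$. For some $i$, the two sets in the last condition then lie in $A_h$ and $O_{h+C}$, a contradiction.

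*Unlinked case.* Say that $\ell_+$ has no high free cut. Write $\rho_\pm$ for the maximal ranks associated with $\ell_\pm$. Let $\nu(x,y)$ say that $x<y$ and $\mathrm{rk}((-\infty,x],[y,\infty))>\rho_+$. It holds of $(x,x+1)$ for large $x$, and it implies $y-x<C$ when $x\ge0$. This settles the case $D=\mathbb N$.

If $\ell_-$ has no high free cut either, assume by symmetry that $\rho_+\ge\rho_-$. A gap of length $2C$ contains a gap of length $C$ on one side of zero. So $\nu$ implies $y-x<2C$.

Otherwise, the substructure on $(-\infty,0]$ is a block system. Applying Lemma 10 to $\nu\wedge x\ge0$ shows that the expansion of $\mathcal D$ by the sign predicate has a counter. Treating signs as labels, Lemma 2 shows that $\mathcal D$ is not lwqo. By Lemma 1, some finite substructure $H$ of $\mathcal D$ does not embed into $(-\infty,0]$. Add to $\nu$ the existential condition that there is a copy of $H$ below $x$. It implies $x>0$ and holds for all large $x$, so Lemma 10 applies. □

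### 4.6 The reals

**Proposition 3.** *A dense system without a counter is a block system.*

Take $\Psi$ from Proposition 1. An *arc* is the graph of a continuous, strictly monotone, $\emptyset$-definable function on an open interval.

Let $E$ be the set of pairs $(q_i,q_j)$ with $i\ne j$, where $q$ lies in the box of a minimal coupling and that coupling persists on all boxes around $q$. By uniform finiteness, $E$ is $\emptyset$-definable. Every box around a point of $E$ satisfies $\Psi$, by Lemma 8(I) and Proposition 1. Every $\Psi$-box meets an arc, so by compactness finitely many arcs meet all $\Psi$-boxes.

Hence $E$ is, up to finitely many points, the union of a finite set $\mathcal A$ of arcs. By Lemma 8(II):

$$\text{if a section couples }U,V\text{ on }B,\text{ then some }B_i\times B_j\ (i\in U,\ j\in V)\text{ meets an arc of }\mathcal A.\tag{2}$$

Let $\sim$ be the equivalence relation on $\mathbb R$ generated by $\mathcal A$. We first show that its classes have bounded size.

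**Lemma 11.** *Suppose that the classes of $\sim$ are not of bounded size. Then there are a finite set $Q$ and a partial map $h$ on $Q\times\mathbb R$ with the following properties.*

- *The map $h$ consists of finitely many disjoint pieces. Each has the form $(q,x)\mapsto(q',f(x))$, for $x$ in an open interval and $f\in\mathcal A^{\pm1}$.*
- *It has arbitrarily long orbits without repetition, and these can be chosen to avoid any given finite set of reals.*

*Proof.* Identify $\mathbb R$ definably with $(1,2)$, and work on $[-2,-1]\cup[1,2]$. An increasing arc $f$ gives the maps $\pm x\mapsto\pm f(x)$. A decreasing arc gives the maps $\pm x\mapsto\mp f(x)$. All these maps extend to increasing homeomorphisms $g_1,\dots,g_k$ between closed intervals.

*Fixed points.* Suppose that a composition $w$ of the $g_i^{\pm1}$ fixes $x$ and is defined on one side of $x$. Then $w$ is the identity near $x$ on that side. Otherwise, by o-minimality, $w$ has no fixed point there. By Lemma 7, its graph and the diagonal would then contradict Lemma 5, along a sequence that tends to $x$ fast enough.

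Restrict each $g_i$ to a half-open interval $[a_i,b_i)$. Consider the graph with an edge $(i,x)$ from $x$ to $g_i(x)$ for every $x$ in this interval. Its components are not of bounded size. Order the edges lexicographically, so that they form an interval $[0,k)$. Call the $k$ edges $(i,a_i)$ *initial*.

By the observation on fixed points, every finite subgraph can be slid slightly to the right, keeping its cycles and the order of its edges. If it has no initial edge, it can also be slid to the left.

*A threshold.* Let $t^*$ be the supremum of those $t$ for which the edges in $[0,t)$ have components of bounded size. We claim that the edges in $[0,t^*)$ do not.

If they did, then $t^*<k$, and the component of the edge $t^*$ in $[0,t^*]$ would be finite. For small $\varepsilon$, the components of $[0,t^*+\varepsilon)$ that contain a new edge would be slid copies of it, because all domains and ranges are half-open. This contradicts the definition of $t^*$.

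*A forest.* Call an edge *redundant* if it is the largest edge of a cycle. For $t<t^*$, the cycles in $[0,t)$ follow finitely many words in the $g_i^{\pm1}$. The cycles that follow a given word form a half-open family, in which the order of the edges is constant. So the redundant edges below $t$ form a finite union of intervals of the form $[a,b)$.

There are at most $k$ maximal such intervals. Otherwise, take $k+1$ left endpoints, and for each of them a cycle in which it is the largest edge. Over $\mathbb F_2$, some nonempty sum of these cycles contains no initial edge. Its largest edge $e$ is one of the chosen endpoints. The sum contains a cycle through $e$, and this cycle can be slid to the left. So the edges just below $e$ are redundant, a contradiction.

The non-redundant edges in $[0,t^*)$ thus form finitely many half-open intervals. They form a forest, which spans every component of $[0,t)$ for each $t<t^*$. So this forest has trees of unbounded size, or an infinite tree.

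*A tour.* Fix a cyclic order on the labels $g_i^{\pm1}$. After crossing an edge of the forest, leave the new vertex by the first available label after the one that leads back. This permutes the oriented edges. A closed orbit crosses each of its edges in both directions, and so it covers a whole tree. Hence there are arbitrarily long orbits without repetition.

Let $Q$ record the label and the sign of the vertex. The tour then has finitely many pieces. Sliding a finite orbit to the right avoids any finite set, including the endpoints of the pieces. □

To follow $h$ by an existential formula, we must select the right arc at each step, whatever values the parameters take.

**Lemma 12.** *The classes of $\sim$ have bounded size.*

*Proof.* By Lemma 5 and compactness, $\Psi^+$ implies an existential formula $\beta^+$ such that, for some $K$, neither of the following exists:

- a $\searrow$-sequence of $K$ $\beta^+$-boxes;
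- a $\nearrow$-sequence of $K$ boxes, each containing two $\beta^+$-boxes in position $\searrow$.

These are universal statements. Let $\chi^+$ be the set of boxes that contain three $\beta^+$-boxes in position $\nearrow$. Every box around a point of an increasing arc of $\mathcal A$ is in $\chi^+$. Define $\beta^-$ and $\chi^-$ in the mirror way.

Extend $\mathcal D$ to an existentially closed model $N$ of its universal theory [16, Chapter 8]. Existential sentences true in $N$ are true in $\mathcal D$. Moreover, if a tuple of $N$ satisfies a universal formula, then it satisfies an existential formula that implies the universal one in $\mathcal D$.

A finite set $\Pi\subseteq N$ divides $N^2$ into open cells. Call a cell *good* if the $\chi^+$-boxes inside it form a rising set, and the mirror condition holds for $\chi^-$.

*For some $\Pi$, all cells are good.* Suppose not. Up to mirroring, we can then choose pairs $P_n\searrow Q_n$ of $\chi^+$-boxes, each lying in a single cell of the set of all earlier endpoints. We include the endpoints of the witnessing $\beta^+$-boxes.

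By Ramsey's theorem, we may assume that all pairs after the $n$th lie in one cell determined by the $n$th pair and its witnesses. Each side of this cell meets the corresponding side of at most one of the three witnesses of $P_n$. Replace $P_n$ by a witness that avoids both sides, and do the same for $Q_n$.

In each coordinate, the later pairs now lie before, between or after $P_n$ and $Q_n$. We may assume that the alternative does not depend on $n$.

- If it is "between" in some coordinate, then the $P_n$ or the $Q_n$ form an infinite family in position $\searrow$.
- Otherwise, the pairs are mutually in position $\searrow$, or mutually in position $\nearrow$.

Each case contradicts the choice of $K$. So such a set $\Pi$ exists. Let $\gamma$ be an existential formula, true of $\Pi$, that implies that all cells are good.

Now suppose that the classes of $\sim$ are not of bounded size, and take $h$ from Lemma 11. Each element of $\Pi$ determines at most one real number, by its cut. Subdivide the pieces of $h$ so that neither $x$ nor $f(x)$ takes one of these finitely many values. The graph of each piece then lies in one cell of $\Pi$.

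Positions are pairs $(q,I)$ of a state and an interval. Two positions are related by $\bowtie$ if their states agree and their intervals overlap. The parameters are $\Pi$ and the endpoints of the pieces. We require that they satisfy $\gamma$ and have their actual order type.

A step from $(q,I)$ requires $I$ to lie in a piece for $q$. It moves to the state prescribed by that piece, and to an interval $I'$ with $\hat\chi(I,I')$. Here $\chi$ is the set of $\chi^+$-boxes in the cell of the piece. For a decreasing piece we use the mirror version.

Related positions use the same piece. So, by Lemma 4(I), every solution of the requirements is safe. By Lemmas 4(II) and 11, enclosing real orbits gives $n$-walks in $N$ for every $n$. For each $n$ this is an existential statement, so it holds in $\mathcal D$. Lemma 3 gives a counter, a contradiction. □

*Proof of Proposition 3.* By Lemma 12, the relation $\sim$ is $\emptyset$-definable. Partition the set of least elements of classes into finitely many points and open intervals. We can arrange that, over each interval, the class of $t$ is enumerated by continuous, strictly monotone functions $x_1(t),\dots,x_n(t)$.

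Fix a relation $R$, one of the intervals, and a tuple $X(t)$ of these functions that fills some of the arguments of $R$. Call $t$ *critical* if, for some $Y$ with no entry in the class of $t$, the value $R(X(\cdot),Y)$ is not constant near $t$.

There are only finitely many critical points. Otherwise, take a critical $t\notin\mathrm{dcl}(\emptyset)$ in $M^*$. Its witness $Y$ is nonempty. Take a small generic box around $(X(t),Y)$. The element $t$ is definable from the endpoints and the column of $Y$, but not from the endpoints alone. So $R$ couples the two groups of arguments on this box. By (2), some pair $(x_i(t),y_j)$ lies in the closure of an arc of $\mathcal A$. Since $x_i(t)\notin\mathrm{dcl}(\emptyset)$, the pair lies on the arc. Thus $y_j\sim t$, a contradiction.

Subdivide the intervals at all critical points. Let $F$ be the union of the classes of the finitely many points of the partition, and identify each remaining interval with $\mathbb R$. Give $x_i(t)$ the index $t$, and a tag consisting of $i$ and the interval.

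Two tuples with the same tags and order type can be joined by moving one class at a time, without meeting another class of the tuple. No truth value changes during such a move. So $\mathcal D$ is a block system. □

### 4.7 Proofs of the main theorems

Theorem 1(II) follows from Lemma 2 and Propositions 2 and 3.

A block system is lwqo by Lemma 1. A dense block system is $\omega$-categorical, being interpretable in $\langle\mathbb R,<\rangle$. Any other ordered number system has a counter, and so has neither property. This proves Theorem 2(I) and (II).

For Theorem 2(III), consider the following Presburger sentence, with the obvious simplification over $\mathbb N$:

> There are $p,q,n>0$ such that the set of cuts $[a,b]\supseteq[-n,n]$ that are free for the shift by $p$ and $q$ is nonempty and closed under $[a,b]\mapsto[a-q,b+p]$.

By Section 4.5, this sentence holds if there is no counter, and it implies that $\mathcal D$ is a block system. A block system has no counter, so the sentence decides the question.

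Finally, let $\mathcal D'$ be countable and elementarily equivalent to a dense system $\mathcal D$. A counter for $\mathcal D$ is also one for $\mathcal D'$. If $\mathcal D$ is a block system, then by $\omega$-categoricity $\mathcal D'$ is the same block system with indices in $\mathbb Q$. The proof of Theorem 1(I) then applies. □

## 5 Constraint systems on tuples

Theorem 1 applies to tuples of numbers when their coordinates can be handled as separate ordered variables. Without this access, there is no dichotomy.

**Theorem 3.** *For every recursively enumerable $L\subseteq\mathbb N$, one can construct a Presburger-definable system $\mathcal D_L$ on tuples of natural numbers, containing a linear order, with the following properties. Satisfiability for CLTL($\mathcal D_L$) is Turing equivalent to $L$. The set $L$, written in unary, reduces to it in polynomial time.*

*Proof.* The system has relations $<$, $E_0$, $E_1$, Start and Leaf. Its domain is a disjoint union $W\cup T$. The part $W$ contains computations. The part $T$ will imitate everything in $W$ that a given formula cannot certify.

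*The part $W$.* Take a deterministic counter machine that preserves its input $n$ and halts iff $n\in L$. Add a history register $h$, initially 0. The $j$th transition replaces $h$ by $bh+j$, where $1\le j<b$. Each configuration now has at most one predecessor, and initial configurations have none.

The set $W$ consists of all configurations, together with nodes $(c,d,i)$, where $c$ is a halting configuration with input $n$, $0\le d\le n$ and $i\ge1$. Define partial functions $f_0$ and $f_1$ as follows.

- Both send a configuration to its successor.
- Both send a halting configuration $c$ to $(c,n,1)$.
- For $d>0$, put $f_e(c,d,i)=(c,d-1,2i+e)$.

On $W$, the relation $E_e$ is the graph of $f_e$. Start holds of the initial configurations, and Leaf holds of the nodes with $d=0$.

If $n\in L$, the component of the initial configuration for $n$ is a finite path followed by a complete binary tree of depth $n$. Otherwise it contains no leaf. Order $W$ by the sum of the coordinates, and then lexicographically. This order is Presburger-definable and has type $\omega$.

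*The part $T$.* An element of $T$ consists of a base $w\in W$, a colour in $\mathbb N$, pointers $a_0,a_1\in W\cup\{\bot\}$, and bits $t,t_0,t_1,\mathit{leaf},\mathit{start}$. The bits must satisfy

$$\mathit{leaf}\Rightarrow t,\qquad t_0\wedge t_1\Rightarrow t,\qquad\mathit{start}\Rightarrow\neg t.\tag{3}$$

The last two bits define Leaf and Start. For $x,y\in T$, let $E_e(x,y)$ hold iff $x$ and $y$ have the same colour, $a_e(x)$ is the base of $y$, and $t(y)\Rightarrow t_e(x)$. There are no edges between $W$ and $T$.

Order $W\cup T$ by base, where each $w\in W$ is its own base and comes first. Break the remaining ties lexicographically, beginning with the colour.

*Lower bound.* A formula of size polynomial in $n$ can do the following. It starts at a Start element and follows pairs that satisfy both $E_0$ and $E_1$. It then traverses, depth first, a complete binary $E_0,E_1$-tree of depth $n$, using $n+1$ variables and $n$ propositions. It checks that siblings are distinct and that all leaves satisfy Leaf.

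In $T$ this is impossible, since (3) propagates $t$ from the leaves to the start. In $W$ it is possible iff $n\in L$.

*Upper bound.* Let $\phi$ have $k$ variables, and let its terms look at most $r$ steps ahead. Put $K=2k(r+1)$. Let $F$ be the union of the components of the initial configurations for those $n\le K$ that lie in $L$. This finite set is computable from $L$. We show that if $\phi$ has a model, then it has one with values in $T\cup F$.

Call two occurrences of variables in the model *close* if their times differ by at most $r$. Identify close occurrences that have equal values, and take the transitive closure. Join two classes if they contain close occurrences. The windows of $r+1$ instants give a path decomposition of this graph, with bags of size at most $k(r+1)$.

Define the *derivable* classes with values in $W$ inductively. A class is derivable if its value is a leaf, or if it has derivable neighbours along both $E_0$ and $E_1$.

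Suppose that a class whose value is the initial configuration for $n$ is derivable. Then $n\in L$, and the graph contains a complete binary tree of depth $n$. That tree has pathwidth $\lceil n/2\rceil$ [17], so $n\le K$. Hence the value lies in $F$.

Now increase the colour of every value in $T$ by one. Replace the value $w\in W\setminus F$ of a class by the following element of $T$:

- its base is $w$, its colour is 0, and its pointers are $f_0(w)$ and $f_1(w)$ (or $\bot$ where undefined);
- its bits $\mathit{leaf}$ and $\mathit{start}$ are those of $w$;
- $t$ says that the class is derivable;
- $t_e$ says that the class has a derivable $E_e$-neighbour.

Condition (3) holds by the previous paragraph. All relations between close occurrences are preserved, as are their negations. So we still have a model of $\phi$.

Identify the ordered set $W$ with $\mathbb N$. The system on $T\cup F$ is then quantifier-free definable, on tuples, in $\langle\mathbb N,<\rangle$ with finitely many constants. Its satisfiability problem is decidable uniformly in $F$ [2,4]. □

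Taking $L$ decidable gives decidable cases beyond any computable time bound. Taking $L$ of intermediate degree gives undecidable cases that are strictly easier than the halting problem. Since the construction is effective, it is undecidable whether a given system on tuples has a decidable logic.

## 6 Related work

**Constraint LTL.** The closest earlier work is by Demri and D'Souza [2]. It supplies our upper bound, and it proves undecidability for systems with a counting mechanism. Further decidable integer systems appear in [4,7]. Bounds on the number of variables in fixed Presburger fragments are studied in [5,6].

Sufficient conditions for decidability are also known for description logics [9], data-aware systems [10] and LTL modulo theories [11]. Theorem 1 gives a necessary and sufficient condition, for arbitrary Presburger or o-minimal relations added to the order. Representing a counter by the length of a chain is a familiar device. Michaliszyn [12] recently used it for constraint automata over words.

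**Model theory and combinatorics.** Saturated extensions are used to classify integer constraint satisfaction problems in [18]. Counting rows is a standard test for monadic decomposability [19]. The passage from curves with parameters to fixed curves resembles the trivial case of the o-minimal trichotomy [20]. That theorem concerns first-order definability, whereas our argument must remain existential.

Block systems are a version of Pouzet's almost multichainable structures [21]. For classes of bounded clique-width, a connection between labelled well-quasi-ordering and existentially transducing paths appears in [22].

**Dynamics and pathwidth.** The idea of restricting generators until the orbits become trees comes from Gaboriau's theorem on systems of isometries [23]. Lemma 11 is a self-contained variant for monotone maps. Theorem 3 exploits the fact that Horn derivations cannot be captured with bounded pathwidth, which underlies the lower bounds for linear Datalog in [24].

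## 7 Conclusion

For ordered numerical variables, every Presburger or o-minimal constraint system either reduces to the order alone or simulates counter machines. For tuples with hidden coordinates, every recursively enumerable degree occurs. The following questions remain open.

- Does the dichotomy hold for systems on $\mathbb Z$ or $\mathbb R$ that contain equality but not the order?
- Can one decide whether a given semialgebraic system is a block system?
- What is the least dimension in which the dichotomy fails?
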